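# Approximation order of shift-invariant spaces in $L_p$: a multiplier criterion, Bochner–Riesz exponents, and the failure of linear methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $L_2$, de Boor, DeVore and Ron characterized the approximation order of a principal shift-invariant space. They also showed that the order of every shift-invariant space is attained by a single "superfunction". We determine what becomes of both theorems in $L_p$. For one generator we give a necessary and sufficient Fourier multiplier condition and show that a quasi-projection operator attains the order. The order depends on $p$, even for a compactly supported spline. For one explicit spline, its value is determined by the Bochner–Riesz index of the paraboloid. The superfunction theorem holds exactly for $p=1$ and $p=2$. For every other $p$ there is a space with two generators that provides every order, although no linear method provides any positive order. In the plane, for $p>4$, the same failure occurs at any prescribed order for two compactly supported splines.

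## 1. Introduction

The quasi-projection operators
$$Q_hf=\sum_{n\in\mathbb Z^d}\langle f,h^{-d}\tilde\psi(\cdot/h-n)\rangle\,\psi(\cdot/h-n)$$
are the standard means of approximation from shift-invariant spaces. Their error is usually estimated under Strang–Fix and compatibility hypotheses, as Kolomoitsev and Skopina [KS1] do in weighted $L_p$ spaces. Two questions lie behind such estimates. What order does a given space provide in $L_p$? Does some quasi-projection operator attain it?

### Setting

Functions are complex-valued, $1\le p\le\infty$, and $1/p+1/q=1$. Put $e_l(x)=e^{2\pi il\cdot x}$, $\hat f(\xi)=\int fe_{-\xi}$ and $m(D)f=(m\hat f)^\vee$. The algebra of Fourier multipliers of $L_p$ is $\mathcal M_p=\mathcal M_q$. The space $PW_p(t)$ consists of the $f\in L_p$ with spectrum in $B_t=\{|\xi|\le t\}$.

Fix a smooth radial $\theta$ supported in $\{|\xi|<2\}$ and equal to $1$ near $B_1$. Write $\theta_t=\theta(\cdot/t)$ and $\psi*'c=\sum_{n\in\mathbb Z^d}c(n)\psi(\cdot-n)$.

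A *shift-invariant (SI) space* is a closed subspace $S\subset L_p(\mathbb R^d)$, weak\* closed if $p=\infty$, that is invariant under integer shifts. The smallest SI space containing a set $\Phi$ is $S_p(\Phi)$. If $\Phi$ is finite and compactly supported, there is also the SI space $V_p(\Phi)\supset S_p(\Phi)$. It consists of all $s\in L_p$ that agree on each bounded set with a finite combination of shifts of elements of $\Phi$.

Let $S^h=\{s(\cdot/h):s\in S\}$. The space $S$ *provides order* $k>0$ if $\operatorname{dist}_p(f,S^h)\le Ch^k\|f\|_{B^k_{p,1}}$. By dyadic decomposition, this is equivalent to
$$E(S,t):=\sup\{\operatorname{dist}_p(f,S):f\in PW_p(t),\ \|f\|_p\le1\}=O(t^k).$$
Let $k(S)$ be the supremum of these $k$, or $0$ if there are none. It is unchanged if Sobolev spaces replace Besov spaces.

A *superfunction of order $k$* is a $\psi\in S$ such that $\|\psi*'c\|_p\le C\|c\|_{\ell_p}$ and
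$$\|f-\psi*'f\|_p\le Ct^k\|f\|_p\qquad(f\in PW_p(t),\ t\text{ small}).$$
The operators $Q_h$ with $\tilde\psi=\check\theta_r$, $r$ small, then attain order $k$.

Finally, let $E^{\rm lin}(S,t)$ be the infimum of $\|I-L\|$ over all linear maps $L:PW_p(t)\to S$. If $\inf_tE^{\rm lin}(S,t)>0$, then no family of linear maps into $S^h$ converges to the identity uniformly on the unit ball of any Sobolev or Besov space over $L_p$.

### Previous results

For $p=2$ the theory is complete. De Boor, DeVore and Ron [BDR1] proved that $S_2(\phi)$ provides order $k$ if and only if
$$\sum_{l\ne0}|\hat\phi(\xi+l)/\hat\phi(\xi)|^2=O(|\xi|^{2k}).$$
They also proved that the order of every SI space is realized by a principal subspace. For finitely many compactly supported generators, that subspace has a compactly supported generator [BDR2]. Holtz and Ron [HR] extended the theory to $W_2^s$.

For $p\ne2$, Jia characterized the order for one compactly supported generator with $\hat\phi(0)\ne0$ [J1], and for finitely many compactly supported generators when $d=1$ [J2]. In both cases the answer is independent of $p$. Ron [R] and Johnson [Jo1] gave sufficient conditions for principal spaces, and Johnson [Jo2] gave an upper bound. Later work such as [KS1, KS2, KK] concerns given quasi-projection operators.

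To my knowledge, there was no general characterization for $p\neq2$, and it was not known whether linear methods always attain the order.

### Results

For a generator $\phi$, put
$$m_l(\xi)=\frac{\hat\phi(\xi+l)}{\hat\phi(\xi)},\qquad \mathcal Af=\sum_{l\in\mathbb Z^d\setminus0}e_l\,m_l(D)f .$$
Here $f$ has spectrum near $0$, and the sum is defined by its Fourier transform.

**Theorem 1 (one generator).** Let $0\ne\phi\in L_p$. If $p>2$, assume also that $\phi\in L_1$ and that $\hat\phi\ne0$ a.e. near $0$. These assumptions hold whenever $\phi$ has compact support.

(a) $S_p(\phi)$ provides order $k$ if and only if $\hat\phi\neq0$ a.e. near $0$ and the following conditions hold.

- **(M)** $\|\mathcal Af\|_p\le Ct^k\|f\|_p$ for small $t$ and all $f\in PW_p(t)\cap L_2$.
- **(W)** For some $r>0$, every Schwartz function in $PW_p(r)$ is an $L_p$-limit of functions $\kappa*\phi$ with $\kappa$ Schwartz.

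For $p\ge2$, the Wiener condition (W) follows from the nonvanishing of $\hat\phi$.

(b) If $\phi$ has compact support, then $V_p(\phi)$ provides order $k$ if and only if
$$\|\theta_t\,m_l\|_{\mathcal M_p}=O(t^k)\quad\text{for every }l\ne0. \tag{1}$$
It suffices to check a finite set of $l$ depending only on $\phi$.

(c) If either space provides order $k$, it contains a superfunction $\psi$ of order $k$. For $S_p(\phi)$ one can arrange that
$$\|f-\psi*'f\|_p\le C\operatorname{dist}_p(f,S_p(\phi))$$
for all $f\in PW_p(r)$, with some $r>0$.

In particular, $k(V_p(\phi))=k(V_q(\phi))\le k(V_2(\phi))$ for bounded compactly supported $\phi$.

For $d\ge2$ write $\xi=(\xi',\xi_d)$ and $u(\xi)=\xi_d-|\xi'|^2$. The *Bochner–Riesz index* $\alpha_d(p)$ of the paraboloid is the infimum of the $\alpha\ge0$ such that
$$\|\Gamma(\xi',\lambda u(\xi))\|_{\mathcal M_p}\le C_\Gamma(1+\lambda)^\alpha\qquad(\lambda>0,\ \Gamma\in C_c^\infty(\mathbb R^d)). \tag{2}$$
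By Banach–Steinhaus, $C_\Gamma$ is uniform on bounded subsets of $C_c^\infty$.

The Bochner–Riesz conjecture for the paraboloid states that
$$\alpha_d(p)=\max\{0,\delta_d(p)\},\qquad \delta_d(p)=d\,\bigl|\tfrac1p-\tfrac12\bigr|-\tfrac12 .$$
This is known for $d=2$ [CS, H] and for $\max(p,q)\ge 2(d+1)/(d-1)$ [F, T]. We use no other cases. A recent preprint [O] announces the spherical conjecture for $d=3$.

Let $\mathcal B$ be the tensor-product B-spline of order $K$, so that $\hat{\mathcal B}(\xi)=\prod_j(\sin\pi\xi_j/\pi\xi_j)^K$. For an integer $N\ge2$ put
$$a(\xi)=\xi_d-|\xi'|^2+i|\xi'|^{2N}.$$

**Theorem 2 (dependence on $p$).**

(a) Let $d\geq2$, let $k\ge1$ be an integer, and let $K=k+2N$. For the compactly supported spline $\phi=a(D)\mathcal B$, the space $V_p(\phi)$ provides order $k$ if and only if $p=2$. Moreover,
$$k(V_p(\phi))=\max\{0,\ k-(2N-2)\alpha_d(p)\}.$$

(b) If $d=2$ and $4/3\le p\le4$, then $k(V_p(\phi))=k(V_2(\phi))$ for every bounded compactly supported $\phi$.

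By (a), the range in (b) is sharp. Outside it, the $L_2$-order can be arbitrarily large while the $L_p$-order is zero. Also, for $N=2$ and $k=d$, the equality $k(V_p(\phi))=d$ at $p=2d/(d-1)$ is equivalent to the Bochner–Riesz conjecture for the paraboloid.

**Theorem 3 (superfunctions and linear methods).**

(a) If $p\in\{1,2\}$, every SI space that provides order $k$ contains a superfunction of order $k$.

(b) If $p\notin\{1,2\}$ and $d\ge1$, there are Schwartz functions $\phi_1,\phi_2$ such that $S=S_p(\phi_1,\phi_2)$ provides every order, but $\inf_tE^{\rm lin}(S,t)>0$.

(c) Let $d\ge2$ and $\min\{4,\frac{2(d+1)}{d-1}\}<p\le\infty$. For every $k$ there is a pair $\Phi$ of compactly supported piecewise polynomials such that $S_p(\Phi)$ provides order $k$, but $\inf_tE^{\rm lin}(V_p(\Phi),t)>0$.

Part (c) covers uniform approximation in the plane, and every $p>2$ in sufficiently high dimension. Bourgain and Brezis [BB] found an analogous phenomenon for the divergence equation, which has bounded solutions that cannot be chosen linearly.

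## 2. Tools

Put $\beta_t=\theta_t-\theta_{t/2}$ and $\Theta_t=\sum_l\theta_t(\cdot-l)$. For $t\le1$, the operator $\Theta_t(D)$ is a combination of integer shifts with coefficients uniformly bounded in $\ell_1$. It therefore preserves every SI space.

We use the Bernstein and Nikol'skii inequalities freely, as well as the sampling inequality $\|g(x+\cdot)\|_{\ell_p(\mathbb Z^d)}\le C\|g\|_p$ for $g\in PW_p(1)$.

Fix a band-limited Schwartz function $\zeta$ with $|\zeta|\le\zeta(0)=1$. For $f\in PW_p(t)$, the Schwartz functions $f\zeta(\varepsilon\,\cdot)$ converge to $f$ in $L_p$, or weak\* if $p=\infty$. Approximation orders may therefore be checked on Schwartz functions.

**Lemma 4 (lifting).** Let $S$ be an SI space, let $t\le1/16$, and suppose $E(S,4t)\le c_d$ for a sufficiently small constant $c_d>0$. Then each $f\in PW_p(t)$ has a *lift* $s\in S$ with spectrum in $B_{2t}+\mathbb Z^d$ such that
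$$\hat s=\hat f\ \text{ on }\{|\xi|<1/2\},\qquad\|s-f\|_p\le C_dE(S,4t)\|f\|_p .$$

*Proof.* Put $\varepsilon=2\|\check\theta\|_1E(S,4t)\le1/2$ and $f_0=f$. Inductively write
$$\theta_{2t}(D)f_{j-1}=s_j+f_j,\qquad s_j\in S,\quad\|f_j\|_p\le\varepsilon\|f_{j-1}\|_p .$$
Then $s'=\sum_j s_j\in S$ and $\|s'-f\|_p\le C\varepsilon\|f\|_p$. By telescoping, $\widehat{s'}=\hat f$ near $B_{2t}$. Take $s=\Theta_t(D)s'$. ∎

For compactly supported $G\in L_p$ put
$$F_x(\xi)=\sum_nG(x+n)e^{-2\pi i\xi\cdot(x+n)}-\hat G(\xi).$$
This function is entire in $\xi$ and periodic in $x$. In $x$ it has mean zero, and its other Fourier coefficients are $\hat G(\xi+l)$.

**Lemma 5 (aliasing).** Suppose that the germs at $0$ of all $\hat G(\cdot+l)$, $l\ne0$, lie in the ideal $\mathcal I$ generated by holomorphic germs $g_1,\dots,g_J$. Then there is $r>0$ such that
$$\Big\|\int\tau(\xi)F_x(\xi)e^{2\pi ix\cdot\xi}d\xi\Big\|_{L_p(dx)}\le C\sum_j\|(\tau g_j)^\vee\|_p$$
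whenever $\tau$ is measurable, supported in $B_r$, and all $\tau g_j\in L_1$. The integral converges absolutely in $L_{1,\rm loc}(dx)$.

*Proof.* By Krull's intersection theorem, $\mathcal I$ is the common kernel of countably many functionals, each a finite combination of Taylor coefficients. Applied to $F_x$, such a functional gives a periodic integrable function of $x$ whose Fourier coefficients all vanish. Hence $F_x\in\mathcal I$ for a.e. $x$.

We next need Cartan's division theorem with bounds, which can be seen as follows. Consider the Banach space of bounded holomorphic functions on the unit polydisc whose germs lie in $\mathcal I$. It is the union, over large $n$, of the sets of functions that equal $\sum h_jg_j$ on the polydisc of radius $1/n$, with holomorphic $h_j$ and $|h_j|\le n$. These sets are convex, symmetric and, by Montel's theorem, closed. By Baire's theorem, one of them contains a ball about $0$.

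After a smooth cutoff we obtain $F_x=\sum_jh_{j,x}g_j$ on a fixed ball $B_r$, where
$$\|h_{j,x}\|_{\mathcal M_1}\le C\Big(\|G\|_1+\sum_n|G(x+n)|\Big).$$
The right side belongs to $L_p([0,1]^d)$. This gives absolute convergence. Now apply the sampling inequality on $x+\mathbb Z^d$ and take the $L_p$ norm over $x\in[0,1]^d$. ∎

Let $G=P(D)\mathcal B$, where $P$ is a polynomial of degree less than $K$. We may take the $g_j$ to be the monomials of degree $K$. With $\tau=\hat g$, the lemma gives
$$\|G*'g-G*g\|_p\le Ct^K\|g\|_p\qquad(g\in PW_p(t),\ t\text{ small}). \tag{3}$$
Since $F_x$ vanishes to order $K$ at $0$, every bounded periodic $w$ satisfies
$$\widehat{wG}(\xi)=\hat G(\xi)\int_{[0,1]^d}w+O(|\xi|^K). \tag{4}$$

The next lemma uses the classical device of averaging over translations.

**Lemma 6 (linear methods give multipliers).** Let $w_0=1$, and let $w_1,\dots,w_J$ be bounded, periodic and of mean zero. Let each $\check P_j$ be Schwartz, or bounded with compact support. Suppose that
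$$\sum_{j=0}^JP_j(D)(w_js)=0\quad\text{for all }s\in S,$$
and that $\inf_tE^{\rm lin}(S,t)=0$. Then there are $\mu_j\in\mathcal M_p$ with $P_0=\sum_{j\ge1}P_j\mu_j$ a.e. near $0$.

*Proof.* Let $\mathfrak m$ be an invariant mean on $\mathbb R^d$. For a bounded operator $U$ on $L_p$, the form
$$\mathfrak m_y\langle U(f(\cdot-y)),g(\cdot-y)\rangle$$
on Schwartz functions is translation invariant. It defines a multiplier $\operatorname{Av}U$ with $\|\operatorname{Av}U\|_{\mathcal M_p}\le\|U\|$. We have $\operatorname{Av}(P_j(D)U)=P_j\operatorname{Av}U$, and $\operatorname{Av}(w_j\theta_t(D))=0$ for $j\ge1$.

Choose $t$ and a linear map $L$ into $S$ such that $L\theta_t(D)=\theta_t(D)+U$ with $\|U\|<1$. Averaging the relation gives
$$P_0(\theta_t+\operatorname{Av}U)+\sum_{j\ge1}P_j\operatorname{Av}(w_jU)=0 .$$
On $B_t$ we have $\theta_t=1$, and $1+\operatorname{Av}U$ is invertible in $\mathcal M_p$. ∎

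## 3. Proof of Theorem 1

Let $S$ be $S_p(\phi)$ or, for compactly supported $\phi$, $V_p(\phi)$. Assume that $E(S,t)\to0$. We first show that $\hat\phi\ne0$ a.e. near $0$ and that, for small $t$,
$$f+\mathcal Af\in S,\qquad\|\mathcal Af\|_p\le CE(S,4t)\|f\|_p\qquad(f\in PW_p(t)\cap L_2). \tag{5}$$

When $\phi\in L_1$, every $s\in S$ satisfies
$$\phi*(e_{-l}s)=(e_{-l}\phi)*s\qquad(l\in\mathbb Z^d). \tag{6}$$
Indeed, this holds for shifts of $\phi$. It passes to $S_p(\phi)$ by continuity and to $V_p(\phi)$ by locality.

**The case $p\le2$.** Every $s\in S$ satisfies $\hat\phi(\xi)\hat s(\xi+l)=\hat\phi(\xi+l)\hat s(\xi)$ a.e. For $V_p(\phi)$ this is (6). For $S_p(\phi)$ it follows from the Hausdorff–Young inequality, which also shows that $\hat s=0$ a.e. on the zero set of $\hat\phi$.

Thus $\hat\phi\ne0$ a.e. near $0$, by Lemma 4 for $S_p(\phi)$ and by analyticity for $V_p(\phi)$. The lift of $f$ must then be $f+\mathcal Af$, which proves (5).

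**The case $p>2$.** Lifts need not be unique, since the zero set of $\hat\phi$ may carry the spectrum of an $L_p$ function. We avoid that set by a transference argument in the spirit of de Leeuw [dL].

For small $t$, the set $Z=\{\xi\in B_{2t}:\hat\phi(\xi)=0\}$ is compact and null. By (6) and Wiener's lemma, we have the following uniqueness property.

> If $s\in S$ has spectrum in $\Sigma+\mathbb Z^d$, where $\Sigma\subset B_{2t}\setminus Z$ is compact, and $\hat s=0$ on $\{|\xi|<1/2\}$, then $s=0$.

Let $f$ be Schwartz with spectrum in $B_t\setminus Z$. By Wiener's lemma, $g=(\hat f/\hat\phi)^\vee\in L_1$. Hence $f+\mathcal Af=\phi*'g\in S\cap L_1$.

Given $n\in\mathbb N$, choose a coset $\xi_0+n^{-1}\mathbb Z^d$ that misses $Z$. Put $\Pi_\varepsilon(\xi)=\Theta_\varepsilon(n(\xi-\xi_0))$, with $\varepsilon<1/8$ so small that $\Pi_{2\varepsilon}$ vanishes near $Z$. Let $s$ be a lift of $\Pi_\varepsilon(D)f$. Uniqueness gives $\Pi_{2\varepsilon}(D)s=\Pi_\varepsilon(D)(f+\mathcal Af)$, and so
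$$\|\Pi_\varepsilon(D)\mathcal Af\|_p=\|\Pi_{2\varepsilon}(D)(s-\Pi_\varepsilon(D)f)\|_p\le CE(S,4t)\|\Pi_\varepsilon(D)f\|_p .$$

Now $\Pi_\varepsilon(D)F=\sum_jc_jF(\cdot-nj)$ for some sequence $c\ne0$. If $\sum_j\sup_{j+[0,1]^d}|F|<\infty$, then truncating $F$ shows that
$$\Big\|\sum_jc_jF(\cdot-nj)\Big\|_p=(\|F\|_p+o(1))\|c\|_{\ell_p}\qquad(n\to\infty),$$
uniformly in $c$. Apply this to $F=f$ and to $F=\kappa*\mathcal Af$, where $\kappa$ is a smooth compactly supported probability density. Letting $\kappa$ run through an approximate identity proves (5) for these $f$.

In particular, $\|m_l(D)f\|_p\le C\|f\|_p$ for these $f$. Pairing with $f=e_\xi\zeta(\varepsilon\,\cdot)$ and letting $\varepsilon\to0$ shows that $m_l$ is bounded on $B_t\setminus Z$. Our functions $f$ are dense in $PW_2(t)$ in the $L_2$ norm, and hence in the $L_p$ norm. So (5) follows in general.

**Proof of (c).** For small $r$ put $\psi=(I+\mathcal A)\check\theta_{2r}\in S$. For finitely supported $c$ we have $\psi*'c=(I+\mathcal A)(\check\theta_{2r}*'c)$, so $\|\psi*'c\|_p\le C\|c\|_{\ell_p}$. This map extends to $\ell_p$, weak\* continuously if $p=\infty$. For Schwartz $f\in PW_p(2r)$ we have $\psi*'f=f+\mathcal Af$. By (5), $\psi$ is a superfunction of each order that $S$ provides.

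The bounded operator $Rs=\Theta_r(D)s-\psi*'\theta_r(D)s$ annihilates the shifts of $\phi$, and hence all of $S_p(\phi)$. For $f\in PW_p(r)$ and $s\in S_p(\phi)$, it follows that $f-\psi*'f=R(f-s)$. This proves (c).

**Proof of (a).** Condition (M) is necessary by (5). Condition (W) is necessary because $f=\theta_{2t}(D)s$ for a lift $s$ of $f$. When $p\ge2$, (W) follows directly from Plancherel's theorem and Nikol'skii's inequality.

Conversely, assume (M) and (W). Let $f\in PW_p(r)$ be Schwartz, with $r$ small, and let $\kappa_n*\phi\to f$. Applying $\theta_r(D)$, we may assume that $\kappa_n\in PW_p(2r)$. Then
$$(I+\mathcal A)(\kappa_n*\phi)=\phi*'\kappa_n\in S_p(\phi).$$
By (M), $f+\mathcal Af\in S_p(\phi)$. Applying (M) again gives order $k$.

**Proof of (b).** Necessity follows from (5), since
$$(\theta_tm_l)(D)f=\theta_{2t}(D)\bigl(e_{-l}\mathcal A\theta_t(D)f\bigr).$$

The ring of holomorphic germs is Noetherian. Hence finitely many of the germs $\hat\phi(\cdot+l)$, say those with $l\in\Lambda\subset\mathbb Z^d\setminus0$, generate an ideal containing all those with $l\ne0$. Assume (1) for $l\in\Lambda$. For Schwartz $f\in PW_p(t)$ put
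$$s(x)=\int\frac{\hat f(\xi)}{\hat\phi(\xi)}\sum_n\phi(x-n)e^{2\pi in\cdot\xi}\,d\xi .$$
Lemma 5 with $\tau=\hat f/\hat\phi$ gives
$$\|s-f\|_p\le C\sum_{l\in\Lambda}\|m_l(D)f\|_p\le Ct^k\|f\|_p .$$
On any bounded set of $x$, the integrand lies in the span of finitely many fixed shifts of $\phi$. Hence $s\in V_p(\phi)$. ∎

## 4. Proof of Theorem 2

Put
$$\sigma(\xi')=|\xi'|^{2N},\qquad\rho=\frac\sigma a,\qquad\rho_\lambda=\frac\sigma{\lambda u+i\sigma}.$$
Near $0$ we have $|a(\xi)|\ge c|\xi|^{2N}$. We repeatedly use the scaling
$$\rho(t\eta',t^2\eta_d)=\rho_\lambda(\eta),\qquad\lambda=t^{2-2N}. \tag{7}$$

**Lemma 7.** Let $0\ne\chi\in C_c^\infty(\mathbb R^{d-1}\setminus0)$, regarded as a function of $\eta'$. As $\lambda\to\infty$:

1. $\|\chi\rho_\lambda^n\|_{\mathcal M_p}=O(\lambda^\alpha)$ for every integer $n\ge1$ and every $\alpha>\alpha_d(p)$.
2. If $\|\chi\rho_\lambda\|_{\mathcal M_p}=O(\lambda^\alpha)$, then $\alpha\ge\alpha_d(p)$.
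3. If $\|\chi\rho_\lambda\|_{\mathcal M_p}=O(1)$, then $p=2$.

*Proof.* (1) A dyadic partition in $\lambda u$ gives
$$\chi\rho_\lambda^n=\sum_{j\ge0}2^{-jn}\Gamma_j(\eta',2^{-j}\lambda u),$$
with $\{\Gamma_j\}$ bounded in $C_c^\infty$. Apply (2).

(2) Since $\|\chi\rho_\lambda\|_\infty$ is constant, $\alpha\ge0$. We have
$$\chi\rho_\lambda=-i\chi\sigma\int_0^\infty e^{-s\sigma}e^{is\lambda u}\,ds .$$
Multiplying by $e^{iy\cdot\eta'}$ and translating $\eta_d$ by $w/\lambda$ preserves the multiplier norm. It inserts the factor $e^{i(y\cdot\eta'+ws)}$ into the integral. By superposition,
$$\Big\|\int H(\eta',s)e^{is\lambda u}ds\Big\|_{\mathcal M_p}\le C_H(1+\lambda)^\alpha$$
for all $H\in C_c^\infty(\{\chi\ne0\}\times(0,\infty))$.

The affine maps $\eta\mapsto(\eta'+v,\ \eta_d+2v\cdot\eta'+|v|^2)$ preserve $u$. Using them, complex conjugation and a partition of unity, we extend the bound to all $H\in C_c^\infty(\mathbb R^{d-1}\times(\mathbb R\setminus0))$, uniformly on bounded sets.

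Finally, write $\Gamma(\eta',v)=\int\tilde\Gamma(\eta',s)e^{isv}ds$ and split dyadically in $s$. For any $M$, the piece $|s|\sim2^j$ contributes at most $C_M2^j(1+2^j)^{-M}(1+2^j\lambda)^\alpha$. Summing over $j\in\mathbb Z$ gives the estimate (2) defining $\alpha_d(p)$.

(3) Take $v$ with $\chi(v)\ne0$, and substitute
$$\eta'=v+\lambda^{-1/2}z',\qquad\eta_d=|v|^2+2\lambda^{-1/2}v\cdot z'+\lambda^{-1}z_d .$$
Then $\lambda u(\eta)=u(z)$. Letting $\lambda\to\infty$ gives $(u+i\sigma(v))^{-1}\in\mathcal M_p$. Rescaling and restricting to a plane [dL] gives $(z_2-z_1^2+i)^{-1}\in\mathcal M_p(\mathbb R^2)$. Kenig and Tomas [KT] proved that this holds only for $p=2$. ∎

**Proof of (a).** If $l_j\ne0$, then $m_l$ is $\xi_j^K/a$ times a function analytic at $0$. For $l=(1,0,\dots,0)$, this analytic factor is nonzero at $0$. By Theorem 1(b), it suffices to study the multipliers $\theta_t\xi_j^K/a$. In particular, $V_2(\phi)$ provides order $k$.

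Take $\chi=1$ on $\{1/4\le|\eta'|\le2\}$. On the support of $\beta_t(1-\chi(\xi'/t))$ we have $|\xi_d|\ge t/4$. There, after the substitution $\xi=t\eta$, the function $t/a$ has uniformly bounded derivatives. By (7),
$$\|\beta_t\,\xi_j^K/a\|_{\mathcal M_p}\le Ct^k\|\chi\rho_\lambda\|_{\mathcal M_p}+Ct^{K-1}.$$
Lemma 7(1) and dyadic summation give every positive order below $k-(2N-2)\alpha_d(p)$.

Conversely, suppose that order $k'>0$ is provided. Now take $\chi$ supported in $\{|\eta'|<1/2,\ \eta_1\ne0\}$, and write
$$\chi(\xi'/t)\rho=\chi(\xi'/t)\sigma\xi_1^{-K}\cdot\theta_t\frac{\xi_1^K}{a}+\chi(\xi'/t)(1-\theta_t)\rho .$$
After the substitution $\xi=t\eta$, the last term is $O(t^{2N-1})$ in $W_2^d\subset\mathcal M_1$. Therefore
$$\|\chi\rho_\lambda\|_{\mathcal M_p}\le C(t^{k'-k}+t^{2N-1}).$$
The left side is bounded below, so $k'\le k$. Lemma 7(2) gives $k'\le k-(2N-2)\alpha_d(p)$. Lemma 7(3) shows that $k'=k$ forces $p=2$.

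**Proof of (b).** We use the planar Bochner–Riesz estimate [CS, H, Co] in the following form. Let $J$ be an interval. If $\Gamma$ ranges over a bounded subset of $C_c^\infty(J\times\mathbb R)$, and real $h$ ranges over a bounded subset of $C^\infty(J)$ with $|h''|\ge c>0$, then
$$\|\Gamma(s,\lambda(y-h(s)))\|_{\mathcal M_4}\le C_\varepsilon(1+\lambda)^\varepsilon. \tag{8}$$

Let $m=F/G$ be a quotient of nonzero analytic germs with $|m|\le C|\xi|^k$. By Theorem 1(b), duality and interpolation, it suffices to prove that $\|\beta_tm\|_{\mathcal M_4}\le C_\varepsilon t^{k-\varepsilon}$.

Split $\beta_t$ into finitely many cutoffs $\omega(\xi/t)$ of small support. For each, choose linear coordinates such that $\xi_1\sim t$ on the support and the lowest homogeneous part of $FG$ is nonzero at $(0,1)$. Weierstrass preparation and Puiseux's theorem give, for $\xi_1>0$,
$$m=(\text{analytic unit})\prod_ju_j^{n_j},\qquad u_j=\xi_2-a_j(\xi_1)-ib_j(\xi_1).$$
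Here $n_j\in\mathbb Z\setminus0$, the $u_j$ are distinct, and $a_j,b_j=O(\xi_1)$ are real Puiseux series. If $n_j<0$, then $b_j\not\equiv0$ because $m$ is bounded. In that case $|u_j|\ge t^{C_1}$ on the support.

Identify $\mathbb C$ with $\mathbb R^2$ and fix a large $L$. For each $j$ insert the partition
$$1=\theta_{t^L}(u_j)+\sum_{i\ge1}\beta_{2^it^L}(u_j).$$
This produces $O(\log^C(1/t))$ nonzero terms. Apart from the cutoff and the unit, each has the form
$$\prod_j r_j^{n_j}\,g_j(u_j/r_j),\qquad t^L\le r_j\le Ct .$$
Here $g_j(z)$ is $z^{n_j}\beta_1(z)$ or $z^{n_j}\theta(z)$, and the second form occurs only when $n_j>0$.

For every nonzero term, $\prod r_j^{n_j}\le Ct^k$. If only the first form occurs, this follows by evaluating $m$ on the support. Otherwise it follows from the choice of $L$, because the negative powers contribute at most $t^{-C_2}$ with $C_2$ independent of $L$.

It remains to show that $\|\chi(\xi_1/t)g_j(u_j/r_j)\|_{\mathcal M_4}\le C_\varepsilon t^{-\varepsilon}$ for $\chi\in C_c^\infty(0,\infty)$. If this multiplier is nonzero, the leading term of $b_j$ shows that $b_j(ts)/r_j$ and all its derivatives are bounded on $\operatorname{supp}\chi$. So the multiplier equals
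$$\Gamma\bigl(\xi_1/t,\ (\xi_2-a_j(\xi_1))/r_j\bigr),$$
with $\Gamma$ in a bounded subset of $C_c^\infty$.

If $a_j$ is linear, its norm is $O(1)$. Otherwise $a_j=c_1\xi_1+c_2\xi_1^\mu+\cdots$ with $c_2\ne0$ and $\mu>1$. A linear change of variables then gives the form (8), with $\lambda=t^\mu/r_j\le t^{-L}$ and $h\to c_2s^\mu$ smoothly as $t\to0$. ∎

## 5. Proof of Theorem 3(a) and (b)

**Proof of (a).** Fix a small $r$. For $p=2$, let $P$ be the orthogonal projection onto $S$ and put $\psi=P\check\theta_r$. Since $P$ commutes with shifts, $\psi*'f=Pf$ on $PW_2(r)$. This case is due to [BDR1].

For $p=1$ put $t_j=2^{-j}r$, $j\geq 0$. Choose $v_j$ with $\check\beta_{t_j}+v_j\in S$ and $\|v_j\|_1\le Ct_j^k$. Applying $(\Theta_{2t_j}-\Theta_{t_j/4})(D)$, we may assume that $\hat v_j=0$ on $B_{t_j/4}+\mathbb Z^d$. Put
$$\psi=\check\theta_r+\sum_jv_j .$$
Modulo $S$, this function equals $\check\theta_{t_J}+\sum_{j\ge J}v_j$, whose distance from $S$ is $O(t_J^k)$. Hence $\psi\in S$. For $f\in PW_1(t)$ with $t\le r$, we have $\psi*'f-f=\sum_{t_j<4t}v_j*'f$. The norm of this sum is at most $Ct^k\|f\|_1$. ∎

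For a finite set $\Xi\subset\mathbb Z$ and $b:\Xi\to\mathbb C$, let $\|b\|_{\Xi,r}$ be the norm of the multiplier $b$ on the functions in $L_r(\mathbb T)$ with spectrum in $\Xi$.

**Lemma 8.** If $1<p\le\infty$ and $p\ne2$, the ratio $\|b\|_{\Xi,p}/\|b\|_{\Xi,q}$ can be arbitrarily large.

*Proof.* For $p>2$ we use a standard argument with $\Lambda(s)$-sets. Fix $2<s<p$. Bourgain [Bo] proved that there are sets $\Xi\subset\{1,\dots,n\}$ with $|\Xi|\ge n^{2/s}$ such that $\|g\|_s\le C_s\|g\|_2$ whenever $g$ has spectrum in $\Xi$. By Hölder's inequality, also $\|g\|_2\le C\|g\|_1$. Thus $\|b\|_{\Xi,q}\le C$ for every choice of signs $b$.

Random signs give $\|\sum_\Xi b(\nu)e_\nu\|_\infty\le C\sqrt{|\Xi|\log n}$, whereas $\|\sum_\Xi e_\nu\|_p\ge c|\Xi|n^{-1/p}$. Hence
$$\|b\|_{\Xi,p}\ge cn^{1/s-1/p}/\sqrt{\log n}\to\infty .$$

Now let $p<2$. Put
$$N_r(z)=\frac1n\sum_{j=1}^n|1+ze^{2\pi ij/n}|^r,\qquad R_r=\sup_{z\in\mathbb C}\frac{N_r(e^{i\pi/n}z)}{N_r(z)} .$$
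By the symmetry $z\mapsto1/\bar z$, it suffices to take $|z|\le1$.

Since $q>2$, the functions $y\mapsto|1+|z|e^{iy}|^q$ are $C^2$. Their third derivatives are bounded on $[0,2\pi]$ by the integrable function $C(1+|y-\pi|^{q-3})$. Their Fourier coefficients are thus uniformly $O(|\nu|^{-3})$, and their means are at least $1$. It follows that $R_q\le1+Cn^{-3}$.

On the other hand, $h(y)=|1-e^{iy}|^p$ has the Fourier coefficients
$$\hat h(\nu)=-\frac{\Gamma(p+1)\sin(\pi p/2)}{\pi}\,\frac{\Gamma(|\nu|-p/2)}{\Gamma(|\nu|+1+p/2)}\le-c|\nu|^{-1-p}\qquad(\nu\ne0),$$
where $\Gamma$ is Euler's function. Hence
$$N_p(-e^{i\pi/n})-N_p(-1)=-2\sum_{j\text{ odd}}\hat h(jn)\ge cn^{-1-p}.$$
Since $1+p<3$, we can fix $n$ with $R_p>R_q$.

Put $b=1$ on $n\mathbb Z$ and $b=e^{i\pi/n}$ on $1+n\mathbb Z$. Averaging over the cosets of $n^{-1}\mathbb Z$ in $\mathbb T$ gives $\|b\|_{\Xi,r}^r\le R_r$ for finite $\Xi\subset\{0,1\}+n\mathbb Z$. Equality holds in the limit as $\Xi$ exhausts this set, because the two components of a polynomial can approximate any pair of functions in $L_r(0,1/n)$. So some finite $\Xi$ has ratio greater than $1$.

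By Fubini's theorem, both norms are multiplicative under tensor powers on $\mathbb T^m$. Finally, map $\Xi^m$ into $\mathbb Z$ by $\nu\mapsto\sum_i\nu_iH^i$. As the integer $H\to\infty$, the norms converge to those on $\mathbb T^m$ by equidistribution. ∎

**Lemma 9.** Let $p$ be as in Lemma 8, let $M>1$, and let $\Omega\subset\mathbb R^d$ be an open ball. There are $b\in C_c^\infty(\Omega)$ and a finite union of closed balls $\Sigma\subset\Omega$ with the following properties.

1. For each $f\in L_p$ there is $g$ with spectrum in $\Omega$ such that $\|g\|_p\le\|f\|_p/M$ and $\hat g=b\hat f$ near $\Sigma$.
2. If $\mu=b$ a.e. on $\Sigma$, then $\|\mu\|_{\mathcal M_p}\ge M$.

*Proof.* Take $\Xi$ and $b$ from Lemma 8. Let $O$ be the union of the open balls of radius $\varepsilon$ about the points $(\nu,0,\dots,0)$, $\nu\in\Xi$. Let $\Sigma$ be the union of the concentric closed balls of half the radius. Extend $b$ to a $C_c^\infty$ function that is constant on each ball of $O$.

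A Schwartz function with spectrum in $O$ has the form $h=\sum_\nu e^{2\pi i\nu x_1}h_\nu$, where $h_\nu\in PW_q(\varepsilon)$ and $\|h_\nu\|_q\le C\|h\|_q$. Translate $x_1$ by $y\in[0,1]$ and apply Bernstein's inequality to the $h_\nu$. This gives
$$\Big\|\sum_\nu e^{2\pi i\nu y}h_\nu(x)\Big\|_{L_q(\mathbb R^d\times\mathbb T)}=(1+O(\varepsilon|\Xi|))\|h\|_q .$$
Since $\|\bar b\|_{\Xi,q}=\|b\|_{\Xi,q}$, we obtain $\|\bar b(D)h\|_q\le2\|b\|_{\Xi,q}\|h\|_q$ for small $\varepsilon$.

By the Hahn–Banach theorem, the functional $h\mapsto\langle b(D)f,h\rangle$ on such $h$ is represented by some $g\in L_p$ with $\|g\|_p\le2\|b\|_{\Xi,q}\|f\|_p$. Thus $\hat g=b\hat f$ on $O$.

If $\mu=b$ on $\Sigma$, test $\mu(D)$ on $P(x_1)\zeta(\varepsilon'x)$, where $P$ has spectrum in $\Xi$. Letting $\varepsilon'\to0$ gives $\|\mu\|_{\mathcal M_p}\ge\|b\|_{\Xi,p}$.

Dilate and translate the frequencies so that $\operatorname{supp}b$ lies near the centre of $\Omega$. A smooth frequency cutoff then puts the spectrum of $g$ in $\Omega$, at the cost of a dimensional constant. Taking the ratio in Lemma 8 large and multiplying $b$ by a scalar completes the proof. ∎

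**Proof of (b).** For $j\ge3$ apply Lemma 9 with $M=2^{j^2}$ and $\Omega_j\subset\{2^{-j-1}<|\xi|<2^{-j}\}$. This gives $b_j$ and $\Sigma_j$. Put $b=\sum b_j$ and $\Sigma=\{0\}\cup\bigcup\Sigma_j$. Choose smooth functions supported in $B_{1/4}$ as follows:

- $\omega_1>0$ on $B_{1/8}\setminus0$;
- the zero set of $\omega_2$ in $B_{1/8}$ is $\Sigma$;
- $\omega_3$ is supported in $\Sigma$ and positive in the interior of each $\Sigma_j$.

Take $\omega_1$ and $\omega_3$ so flat at $0$ that $\omega_1b$ and $\omega_3b$ are smooth. With $l=(1,0,\dots,0)$, define
$$\phi_1=\check\omega_1+e_l(\omega_1b)^\vee,\qquad\phi_2=e_l\check\omega_2 .$$

Let $f\in PW_p(t)$, $t<1/8$, be Schwartz with spectrum avoiding $0$. Such $f$ suffice because $p>1$. We have
$$f+e_lb(D)f=\phi_1*'\omega_1^{-1}(D)f\in S .$$
For each of the finitely many $j$ with $b_j(D)f\ne0$, take $g_j$ from Lemma 9. The function $\omega_2$ has no zeros on the spectrum of $b_j(D)f-g_j$. Hence $e_l(b_j(D)f-g_j)\in S_p(\phi_2)$, and so $f+e_l\sum g_j\in S$. Therefore
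$$\operatorname{dist}_p(f,S)\le\sum_{2^{-j}<2t}2^{-j^2}\|f\|_p .$$
Thus $S$ provides every order.

The generators, and hence all $s\in S$, satisfy $(\omega_3b)(D)s=\omega_3(D)(e_{-l}s)$. If $\inf_tE^{\rm lin}(S,t)=0$, Lemma 6 gives a single $\mu\in\mathcal M_p$ that equals $b_j$ a.e. on $\Sigma_j$ for all large $j$. This contradicts Lemma 9(2). ∎

## 6. Proof of Theorem 3(c)

Put
$$p_0=\min\Big\{4,\frac{2(d+1)}{d-1}\Big\},\qquad\gamma=\frac1{p_0}-\frac1p>0,\qquad\delta=\delta_d(p)=\delta_d(p_0)+d\gamma .$$
The known Bochner–Riesz estimates give $\alpha_d(p_0)=\delta_d(p_0)\ge0$.

The next two lemmas concern essentially the same equation. Truncation solves it with a smaller power of $\lambda$ than multipliers can.

**Lemma 10 (nonlinear solution).** Let $m=\chi\rho_\lambda^2$, with $\chi$ as in Lemma 7 and $\lambda\ge1$. For each $f\in L_p$ there are $g_1,g_2$ such that
$$m(D)^2f=m(D)g_1+g_2,\qquad\|g_1\|_p+\|g_2\|_p\le C\lambda^{\delta-\gamma/2}\|f\|_p .$$

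*Proof.* We have $\|\partial^\nu m\|_1\le C\lambda^{|\nu|-1}$ and $\|m\|_q\le C\lambda^{-1/q}$. Consequently
$$|\check m(x)|\le C_M\lambda^{-1}(1+|x|/\lambda)^{-M},\qquad\|\check m\|_p\le C\lambda^{-1/q}.$$
We localize as in [F]. Let $L=\lambda^{1+\varepsilon}$, and let $T$ be convolution with $\check m1_{B_L}$. On every $L_r$, the operator $m(D)-T$ has norm $O(\lambda^{-M})$ for all $M$, while $m(D)$ has norm $O(\lambda^{d-1})$. It therefore suffices to prove the lemma with $T$ in place of $m(D)$.

Tile $\mathbb R^d$ by cubes $Q$ of side $L$, and put $F=Tf$. By Lemma 7(1) at $p_0$ and Hölder's inequality, for small $\varepsilon$,
$$\|F\|_{L_{p_0}(Q)}\le C\lambda^{\delta_d(p_0)+\varepsilon}L^{d\gamma}\|f\|_{L_p(3Q)}\le C\lambda^{\delta+\gamma/2}\|f\|_{L_p(3Q)}=:H_Q .$$
On $Q$, set $g_1=F$ where $|F|\le\lambda^{-1/p_0}H_Q$, and $g_1=0$ elsewhere. Then
$$\|g_1\|_{L_p(Q)}\le\lambda^{-\gamma}H_Q,\qquad\|F-g_1\|_{L_1(Q)}\le\lambda^{1-1/p_0}H_Q .$$
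By Young's inequality,
$$\|T(1_Q(F-g_1))\|_p\le C\lambda^{-1/q}\lambda^{1-1/p_0}H_Q=C\lambda^{-\gamma}H_Q .$$
This function is supported in $3Q$, and the cubes $3Q$ have bounded overlap. Put $g_2=T(F-g_1)$ and sum over $Q$ in $\ell_p$. ∎

**Lemma 11 (linear obstruction).** Let $\lambda$ be large. Suppose that $\rho_\lambda^4=\rho_\lambda^2\mu_1+\mu_2$ a.e. on $\{1\le|\eta'|\le2,\ |\eta_d|\le5\}$. Then
$$\|\mu_1\|_{\mathcal M_p}+\|\mu_2\|_{\mathcal M_p}\ge c\lambda^\delta .$$

*Proof.* Put $y=\lambda u/\sigma$, so that $\rho_\lambda=(y+i)^{-1}$. Fix a smooth $\chi$ supported in $\{1<|\eta'|<2\}$ with $\int\chi=1$. For $g\in C_c^\infty(\mathbb R)$ let
$$\Psi_g(\eta)=\lambda\sigma^{-1}\chi(\eta')g(y).$$
For large $\lambda$ this function is supported in the given region. It satisfies $\int\Psi_g=\int g$ and $\|\Psi_g\|_2\le C\lambda^{1/2}$, and
$$\check\Psi_g(x)=\int\chi(\eta')\,\check g(\sigma x_d/\lambda)\,e^{2\pi i(x'\cdot\eta'+x_d|\eta'|^2)}d\eta' .$$

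Suppose that the moments of $g$ of order less than $d$ vanish. Then the amplitude and its derivatives in $\eta'$ are $O(\min\{1,|x_d/\lambda|^d\})$. Stationary phase gives
$$|\check\Psi_g(x)|\le C|x_d|^{-(d-1)/2}\min\{1,|x_d/\lambda|^d\}\le C\lambda^{-(d-1)/2}.$$
Interpolation with the $L_2$ bound yields $\|\check\Psi_g\|_p\le C\lambda^{-\delta}$. Hence, for every $\mu\in\mathcal M_p$,
$$\Big|\int\mu\Psi_g\Big|=|\langle\mu(D)\check\Psi_g,\check\theta_{10}\rangle|\le C\lambda^{-\delta}\|\mu\|_{\mathcal M_p}.$$

Let $h\ge0$ be a narrow bump at $0$. Both $g_1=h^{(d+2)}$ and $g_2=(y+i)^2g_1$ have the required vanishing moments. Integrating the assumed identity against $\Psi_{g_2}$ gives
$$\int\mu_1\Psi_{g_1}+\int\mu_2\Psi_{g_2}=\int\frac{g_1(y)\,dy}{(y+i)^2}=(d+3)!\int\frac{h(y)\,dy}{(y+i)^{d+4}} .$$
The right side is a nonzero constant. ∎

**The generators.** Choose $N$ with $(N-1)\gamma\ge k+2$. Let $n\ge0$ be the largest integer with $2n<(2N-2)\delta$. With $\lambda=t^{2-2N}$, we then have
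$$t^{2n}\lambda^{\delta-\gamma/2}\le t^k,\qquad t^{2n}\lambda^\delta\to\infty\quad(t\to0). \tag{9}$$
Put $b=|\xi'|^{2n}\rho^4$. Both $a^4b$ and $a^4\rho^2$ are polynomials.

Let $w_0=1$, $w_1$, $w_2$ be real periodic piecewise polynomials that are orthonormal on $[0,1]^d$. They may be taken as smooth as desired. For a large spline order $K$, define
$$\phi_1=a^4(D)\mathcal B+w_2\,(a^4b)(D)\mathcal B,\qquad\phi_2=w_1\,a^4(D)\mathcal B+w_2\,(a^4\rho^2)(D)\mathcal B .$$
These are compactly supported piecewise polynomials.

Since $|a|\ge c|\xi|^{2N}$, the function $R=(a^4\hat{\mathcal B})^{-1}$ agrees near $\{t/4\le|\xi|\le4t\}$ with a multiplier of $\mathcal M_1$-norm $O(t^{-C_0})$. The exponent $C_0$ depends only on $d$ and $N$. Fix $K>2C_0+k+8N+2n$.

**Order $k$ is provided.** Let $\|f_0\|_p\le1$ and $f=\beta_t(D)f_0$. Take $\chi=1$ on $\{1/4\le|\eta'|\le2\}$. As in Section 4,
$$\|\beta_t\,b\,(1-\chi(\xi'/t)^2)\|_{\mathcal M_1}\le Ct^{8N-4}\le Ct^k .$$
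The remaining part of $b(D)f$ is $m(D)^2|D'|^{2n}f$, where $m=\chi(\xi'/t)\rho^2$. Apply Lemma 10 after the scaling (7), and then apply $(\theta_{2t}-\theta_{t/4})(D)$. Absorbing the factor $\chi(D'/t)$ into $g_1$ and using (9), we obtain
$$b(D)f=\rho^2(D)g_1+g_2,\qquad\|g_1\|_p+\|g_2\|_p\le Ct^k,$$
where $g_1$ has spectrum in $\{t/4\le|\xi|\le4t\}$.

Put
$$s=\phi_1*'R(D)f-\phi_2*'R(D)g_1\in S_p(\Phi).$$
Periodic factors commute with $*'$. So by (3), up to an error $O(t^{K-C_0})$ in $L_p$, the function $s$ equals
$$f+w_2b(D)f-w_1g_1-w_2\rho^2(D)g_1=f-w_1g_1+w_2g_2 .$$
Thus $\|s-f\|_p\le Ct^k$.

Every Schwartz $f_0\in PW_p(t)$ equals $\sum_{j\ge0}\beta_{2^{-j}t}(D)f_0$ in $L_p$. Summing the estimates shows that $S_p(\Phi)$ provides order $k$.

**Linear methods fail.** Let $v_i=(\widehat{w_j\phi_i})_{j=0,1,2}$. By (4),
$$v_1=a^4\hat{\mathcal B}\,(1,0,b)+O(|\xi|^K),\qquad v_2=a^4\hat{\mathcal B}\,(0,1,\rho^2)+O(|\xi|^K).$$
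Their cross product is
$$(P_0,P_1,P_2)=a^8\hat{\mathcal B}^2\,(-b,-\rho^2,1)+O(|\xi|^K),$$
where the error terms are entire. The functions $\check P_j$ are bounded and compactly supported. The relation $\sum_jP_j(D)(w_js)=0$ holds for shifts of the generators, and hence for all $s\in V_p(\Phi)$.

Suppose that $\inf_tE^{\rm lin}(V_p(\Phi),t)=0$. Lemma 6 gives $P_0=P_1\mu_1+P_2\mu_2$ near $0$, with $\mu_1,\mu_2\in\mathcal M_p$. Multiply this identity by $R^2$ on $\{t\le|\xi|\le3t\}$. There the error terms agree with multipliers of norm $O(t^{K-2C_0})$. Hence on this annulus
$$b=\rho^2\mu_1+\tilde\mu_t,\qquad\|\tilde\mu_t\|_{\mathcal M_p}\le C .$$
Rescale by (7) and divide by $t^{2n}|\eta'|^{2n}$. Lemma 11 gives $\lambda^\delta\le Ct^{-2n}$ for all small $t$, contradicting (9). ∎

## 7. What remains open

We have treated unweighted spaces and scalar dilations. Theorem 3(c) does not decide whether linear methods can fail for compactly supported generators when $1<p<2$, or when $2<p\le p_0$ in a fixed dimension. The sharp analogue of Theorem 2(b) for $d\ge3$ is also open. By Theorem 2(a), the natural range $2d/(d+1)\le p\le2d/(d-1)$ would imply the Bochner–Riesz conjecture for the paraboloid.
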